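# Interval min–max regret: factor 2 is optimal for assignment, and shortest path has a quasi-polynomial approximation scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** In interval min–max regret optimization, solving the midpoint scenario gives a 2-approximation (Kasperski and Zieliński, 2006). We show that this general guarantee is optimal unless P = NP. By a reduction from Unique Games, it is optimal already for the assignment problem. The first reduction borrows a choice gadget from, and both loosely resemble, the shortcut construction that Briest and Khanna used for Stackelberg pricing. In contrast, we give a quasi-polynomial-time $(1+\varepsilon)$-approximation for the shortest path problem in arbitrary graphs.

## 1. Introduction

An instance consists of a ground set $E$, a family $\mathcal F\subseteq 2^E$ of feasible solutions, and a cost interval $[l_e,u_e]$ for each $e\in E$. The goal is to find $X\in\mathcal F$ minimizing
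$$\operatorname{Reg}(X)=\max_{l\le c\le u}\Big(c(X)-\min_{Y\in\mathcal F}c(Y)\Big).$$
Write OPT for the minimum. Let $c^X$ equal $u$ on $X$ and $l$ elsewhere. This scenario maximizes $c(X)-c(Y)$ for every $Y$, so
$$\operatorname{Reg}(X)=u(X)-\min_{Y\in\mathcal F}c^X(Y)=\max_{Y\in\mathcal F}\big(u(X\setminus Y)-l(Y\setminus X)\big).\tag{1}$$
The *nominal problem* is to minimize a known cost over $\mathcal F$.

### Previous results

Kasperski and Zieliński [KZ06] proved that an optimal solution for the midpoint costs $(l+u)/2$ has regret at most $2\,\mathrm{OPT}$. This gives a 2-approximation whenever the nominal problem is polynomially solvable.

Exact optimization is NP-hard for shortest paths [AL04, Zie04], spanning trees [AL04, AV04] and assignment [ABV05]. Shortest path has an FPTAS on series-parallel graphs [KZ07]. Later work gave instance-dependent bounds [CG15] and a primal-dual proof of the factor 2 [MJC15]. See the surveys [ABV09, KZ16] and the recent account in [KMN26].

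Whether the factor 2 can be improved has remained open. To my knowledge, for assignment and for shortest path in general graphs, no constant ratio below 2 was known, and no constant ratio above 1 had been ruled out.

### New results

**Theorem 1.** There is a polynomially solvable nominal problem whose interval min–max regret version is NP-hard to approximate within $2-\varepsilon$, for every $\varepsilon>0$.

The problem in Theorem 1 is built for the purpose. The main result gives the same threshold for a classical problem.

**Theorem 2.** For every $\varepsilon>0$, interval min–max regret assignment is Unique-Games-hard to approximate within $2-\varepsilon$. This holds even when all interval endpoints are polynomially bounded nonnegative integers.

A proof of Khot's Unique Games Conjecture [Kho02] was recently announced [Ope26]. With it, Theorem 2 is an NP-hardness result. The reduction itself does not use [Ope26], and Theorems 1 and 3 do not involve Unique Games. The threshold 2 extends to problems that contain assignment, such as unit-capacity minimum-cost flow and minimum-cost common base of two matroids.

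**Theorem 3.** For every $\varepsilon\in(0,1]$, interval min–max regret shortest path with nonnegative lengths has a deterministic $(1+\varepsilon)$-approximation, in both directed and undirected graphs. The running time is $(n/\varepsilon)^{O(\varepsilon^{-2}\log^4 n)}$ times a polynomial in the input length, where $n=|V|+|E|$.

Thus the shortest path version is not APX-hard unless NP has quasi-polynomial-time algorithms.

### Relation to Stackelberg pricing

Briest and Khanna [BK09] prove a $2-o(1)$ hardness bound for a game in which a leader sets prices and a follower buys a shortest path. Each of their gadgets offers the leader parallel arcs, one per local choice. One unit of value per gadget is available trivially. A second unit is guarded by *shortcuts*, which are useless to the follower when the leader's choices are consistent and remove almost all of that unit otherwise.

By (1), regret is also a leader–follower game: the leader raises costs on $X$, and the follower picks a cheapest $Y$. An element with a huge upper cost is effectively available only to the follower, so it can serve as a shortcut. We arrange that one unit of regret per gadget is unavoidable, and that shortcuts yield a second unit when the choices are inconsistent.

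Section 2 does this with capacitated resources and, following the Briest–Khanna gadgets, one option per satisfying label pair. For assignment, the follower can combine shortcuts into arbitrary cycles, so Section 3 needs a new gadget and a different analysis. It uses long codes with single-bit edges, as in [CKKRS06]. Its dictatorships encode distances, in the spirit of [Lee17].

### Notation

Write $z^+=\max(z,0)$. For a function $\varphi$ on the vertices of a digraph and an arc $e=(v,w)$, let $\nabla\varphi(e)=\varphi(w)-\varphi(v)$. For a set or multiset $X$ of arcs, $\partial X(v)$ is the out-degree minus the in-degree of $v$ in $X$. Then
$$\sum_{e\in X}\nabla\varphi(e)=-\sum_v\partial X(v)\,\varphi(v).\tag{2}$$
All other notation is local to its section.

## 2. Proof of Theorem 1

**The nominal problem.** We are given a set $O$ of *options*, partitioned into nonempty groups, and a set of *resources* with integer capacities. Each option has a list of resources. A set $I\subseteq O$ is *bypassable* if each of its options can be assigned to a resource on its list without exceeding the capacities.

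The ground set is $O\cup\{\alpha,\beta\}$. There are two kinds of feasible set:

1. $\{\alpha\}\cup T$, where $T$ contains one option from each group;
2. $\{\beta\}\cup(O\setminus I)$, where $I$ is bypassable.

A cheapest set of the first kind is found group by group. A cheapest set of the second kind is found by weighted bipartite matching. So the nominal problem is polynomially solvable.

**Label Cover.** An instance is a bipartite graph with a nonempty set of allowed label pairs on each edge. For every $\eta>0$ there is a fixed label set for which the following two cases are NP-hard to distinguish [ALMSS98, Raz98]: some labeling satisfies all edges, or every labeling satisfies at most an $\eta$ fraction.

**The reduction.** Fix a large integer $k$ and put $\eta=k^{-5}$. Replace every edge by $k$ parallel copies, and let $m$ be the resulting number of edges.

For every vertex $v$ and label $a$, create a resource $(v,a)$ of capacity $\deg(v)/k$. For every edge $vw$, create a group with one option for each allowed pair $(a,b)$. The list of this option is $\{(v,a),(w,b)\}$.

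Options have interval $[0,1]$. The element $\alpha$ has interval $[m,m]$, and $\beta$ has interval $[0,4m]$.

A solution of the second kind has regret at least $4m-2m=2m$. Now let $X=\{\alpha\}\cup T$, and let $\rho(T)$ be the largest size of a bypassable subset of $T$. Under $c^X$, the set $X$ costs $2m$, every solution of the first kind costs at least $m$, and the best solution of the second kind costs $m-\rho(T)$. Hence
$$\operatorname{Reg}(X)=m+\rho(T).$$

**Completeness.** If $T$ comes from a satisfying labeling, its lists contain only one resource per vertex. So $\rho(T)\le\sum_v\deg(v)/k=2m/k$.

**Soundness.** Suppose every labeling satisfies at most $\eta m$ edges, and fix any $T$. By max-flow min-cut, some set $Z$ of resources satisfies
$$\rho(T)=\operatorname{cap}(Z)+\#\{o\in T:\text{the list of }o\text{ is not contained in }Z\}.$$
In particular, $\operatorname{cap}(Z)\le m$. Put $Z_v=\{a:(v,a)\in Z\}$. Summing over edges,
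$$\sum_{vw}(|Z_v|+|Z_w|)=k\operatorname{cap}(Z)\le km.$$
So at most $m/k$ edges have $|Z_v|+|Z_w|>k^2$.

Label each $v$ independently and uniformly from $Z_v$, or arbitrarily if $Z_v$ is empty. Each remaining edge whose chosen option has its list inside $Z$ is satisfied with probability at least $k^{-4}$. There are therefore at most $k^4\eta m=m/k$ such edges. It follows that $\rho(T)\ge(1-2/k)m$.

It is thus NP-hard to distinguish $\mathrm{OPT}\le(1+2/k)m$ from $\mathrm{OPT}\ge(2-2/k)m$. Taking $k$ large proves the theorem. ∎

## 3. Proof of Theorem 2

### 3.1 Three tools

A *flow instance* is a loopless multidigraph with integer cost intervals, possibly negative, and an integer supply vector $b$. The feasible solutions are the arc sets $X$ with $\partial X=b$. We assume that one exists.

**Lemma 4.** A flow instance can be converted in polynomial time into an assignment instance with the same OPT and nonnegative integer endpoints. Polynomially bounded endpoints remain polynomially bounded.

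*Proof.* Let $U\ge1$ be an integer bounding the absolute values of all endpoints. For each arc $e$, create a row located at its head and a column located at its tail. At each vertex $v$, add $b(v)^+$ further rows and $(-b(v))^+$ further columns. Let $n$ be the common number of rows and columns. Assign intervals as follows:

- the pair (row of $e$, column of $e$), called the *idle pair* of $e$, gets $[U-u_e,U-l_e]$;
- a row and a column located at the same vertex get the fixed cost $U$;
- all other pairs are *forbidden* and get the fixed cost $4Un$.

Take a perfect matching without forbidden pairs, and let $X$ be the set of arcs whose idle pair is unused. Counting rows and columns at each vertex gives $\partial X=b$. Conversely, every feasible $X$ arises from such a matching.

In the scenario corresponding to $c$, this matching costs $c(X)+nU-c(E)$, which lies in $[0,2Un]$. Hence matchings with a forbidden pair are never optimal in any scenario, and every other matching has the same regret as its flow. That regret is at most $2Un$, while a matching with a forbidden pair has regret at least $2Un$. ∎

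The next lemma is the duality behind the standard mixed-integer formulation of regret [Kas08].

**Lemma 5.** In a flow instance, $\operatorname{Reg}(X)=\min_\varphi D_X(\varphi)$, where $\varphi$ ranges over real functions on the vertices and
$$D_X(\varphi)=\sum_{e\in X}(u_e-\nabla\varphi(e))^++\sum_{e\notin X}(\nabla\varphi(e)-l_e)^+.$$

*Proof.* By (2), for every feasible $Y$ and every $\varphi$,
$$u(X\setminus Y)-l(Y\setminus X)=\sum_{e\in X\setminus Y}(u_e-\nabla\varphi(e))+\sum_{e\in Y\setminus X}(\nabla\varphi(e)-l_e)\le D_X(\varphi).$$
Let $Y$ be optimal for $c^X$. The optimality conditions for minimum-cost flow give a $\varphi$ with $\nabla\varphi\ge c^X$ on $Y$ and $\nabla\varphi\le c^X$ off $Y$. For this pair the inequality is an equality. ∎

For $f:\{0,1\}^n\to\mathbb R$, put $I_p(f)=\mathbb E_x|f(x)-f(x^{\oplus p})|$, where $x$ is uniform and $x^{\oplus p}$ is $x$ with bit $p$ flipped. Put $I(f)=\sum_pI_p(f)$. Call $f$ *$\delta$-flat* if $\Pr[|f-\mu|>\delta]\le\delta$ for some real $\mu$. The following lemma uses the argument of [KKL88, Fri98].

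**Lemma 6.** For all $K>0$ and $\delta\in(0,1)$ there is $\tau>0$, independent of $n$, such that every $f$ with $I(f)\le K$ and $\max_pI_p(f)<\tau$ is $\delta$-flat.

*Proof.* We use a standard form of hypercontractivity [OD14, Ch. 9]: the part of a function $h$ of Fourier degree at most $d$ satisfies $\|h^{\le d}\|_2^2\le3^d\|h\|_{4/3}^2$.

Let $\mu$ be a median of $f$, and let $g$ be $f-\mu$ truncated to $[-1,1]$. Put
$$h_p(x)=\tfrac12\big(g(x)-g(x^{\oplus p})\big)=\sum_{S\ni p}\hat g(S)\chi_S(x).$$
Then $|h_p|\le1$ and $\|h_p\|_1\le I_p(f)$. Hence $\|h_p\|_2^2\le I_p(f)$ and $\|h_p\|_{4/3}^2\le I_p(f)^{3/2}$. It follows that
$$\operatorname{Var}g\le\sum_p\|h_p^{\le d}\|_2^2+\frac1d\sum_p\|h_p\|_2^2\le3^d\sqrt\tau\,K+\frac Kd.$$
Choose $d$, and then $\tau$, so that this is at most $\delta^3/2$. Since $0$ is a median of $g$, we have $(\mathbb Eg)^2\le\operatorname{Var}g$, so $\mathbb Eg^2\le\delta^3$. Markov's inequality gives $\Pr[|f-\mu|>\delta]=\Pr[|g|>\delta]\le\delta$. ∎

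### 3.2 The construction

**Unique Games.** An instance is a loopless multigraph with label set $[R]$. View each edge as two opposite *darts*. A dart $(v,w)$ carries a permutation $\sigma$ of $[R]$, and its opposite carries $\sigma^{-1}$. A labeling $\lambda$ satisfies the dart if $\lambda(w)=\sigma(\lambda(v))$. The *value* is the largest fraction of darts satisfied by one labeling.

The Unique Games Conjecture states that for every $\eta>0$ there is a fixed $R$ for which it is NP-hard to distinguish value at least $1-\eta$ from value at most $\eta$.

Let $M$ be the number of darts. A *random vertex* means the tail of a uniformly random dart.

**Parameters.** Let $k\ge8$ be a power of two. Put $N=k^2$ and $K=4k^2N$. Take $\tau$ from Lemma 6 for this $K$ and $\delta=1/k$. Then choose
$$C=\lceil16k^2/\tau\rceil,\qquad 0<\eta<\min\Big\{\frac1{CN},\ \frac{\tau^2}{4kK^2}\Big\}.$$
None of these constants depends on $R$.

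**Levels.** Let $\Omega=\{0,\dots,N-1\}$, and identify $\mathbb Z_k$ with $\{0,\dots,k-1\}$. Call $(a,i)\in\Omega\times\mathbb Z_k$ *regular* if $0\le a-i\le N-k$. Define
$$T(a,i)=\begin{cases}a+k-1&\text{if }(a,i)\text{ is regular and }i=0,\\ a-1&\text{if }(a,i)\text{ is regular and }i\ne0,\\ a&\text{otherwise.}\end{cases}$$
For a uniformly random pair $(a,i)$:

- **(T1)** The pair is irregular with probability $(k-1)/N<1/k$.
- **(T2)** $T(a,i)$ is uniform on $\Omega$.

To see (T2), draw an arc $a\to T(a,i)$ for each pair. The regular pairs with $a-i=s$ form the cycle $s\to s+k-1\to s+k-2\to\dots\to s$. The irregular pairs are loops. So every level has in-degree equal to its out-degree, which is $k$.

For $a\in\Omega^R$, $\gamma\in\mathbb Z_k^R$ and $j\in\mathbb Z_k$, let $T(a,\gamma+j)\in\Omega^R$ have coordinates $T(a_r,\gamma_r+j)$. Define $\sigma a$ by $(\sigma a)_{\sigma(r)}=a_r$. Binary notation identifies $\Omega^R$ with a Boolean cube. Its bit positions are pairs $(r,i)$, meaning bit $i$ of coordinate $r$.

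**Gadgets.** Create a node $(v,a)$ for every game vertex $v$ and every $a\in\Omega^R$. For every dart $(v,w)$, every $a\in\Omega^R$ and every $\gamma\in\mathbb Z_k^R$, create $N$ copies of the following gadget.

Write $y=(v,a)$ and $y_j=(v,T(a,\gamma+j))$. The gadget has private nodes $t$ and $z_j$ for $j\in\mathbb Z_k$. It adds $1$ to $b(y)$ and sets $b(t)=-1$. For each $j$ it has three arcs:

| Arc | Role | Interval |
|---|---|---|
| $y\to z_j$ | option | $[0,k]$ |
| $z_j\to t$ | exit | $[0,0]$ |
| $z_j\to y_j$ | return shortcut | $[-1,U]$ |

Here $U=3kH$, where $H=MN^{R+1}k^R$ is the total number of gadgets.

**Further shortcuts.** For every dart $(v,w)$ with permutation $\sigma$, and every $a\in\Omega^R$, add the following arcs with interval $[0,U]$:

- for each bit position $p$, $k^R$ parallel *flip shortcuts* $(v,a)\to(v,a^{\oplus p})$;
- $CNk^R$ parallel *conflict shortcuts* $(v,a)\to(w,\sigma a)$.

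For fixed $k$ and $R$, the size of the instance and all endpoints are $O(M)$.

### 3.3 A formula for the regret

Call a feasible flow *canonical* if it uses no shortcut. A canonical flow consists of one path $y\to z_{j^*}\to t$ in each gadget, and it costs at most $kH$ in every scenario. All upper costs are nonnegative, so a noncanonical flow has regret at least $U-kH=2kH$.

Let $X$ be canonical. Given $\varphi$, write $\varphi_v(a)=\varphi(v,a)$. For a dart $d=(v,w)$ with permutation $\sigma$, put $\Delta_d=\mathbb E_a|\varphi_v(a)-\varphi_w(\sigma a)|$. Flip and conflict shortcuts come in opposite pairs, so
$$D_X(\varphi)=\sum_{\text{gadgets}}\Gamma+\frac H{2N}\,\mathbb E_vI(\varphi_v)+\frac{CH}2\,\mathbb E_d\Delta_d.\tag{3}$$
The contribution of a gadget in which $X$ chooses $j^*$ is
$$\begin{aligned}\Gamma={}&\big(k-\varphi(z_{j^*})+\varphi(y)\big)^++\big(\varphi(z_{j^*})-\varphi(t)\big)^+\\&+\sum_{j\ne j^*}\Big[\big(\varphi(z_j)-\varphi(y)\big)^++\big(\varphi(t)-\varphi(z_j)\big)^+\Big]\\&+\sum_j\big(\varphi(y_j)-\varphi(z_j)+1\big)^+.\end{aligned}\tag{4}$$

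### 3.4 Completeness

**Lemma 7.** If the game has value at least $1-\eta$, then $\mathrm{OPT}\le(k+2)H$.

*Proof.* Take an optimal labeling $\lambda$, and set $\varphi(v,a)=a_{\lambda(v)}$. In a gadget with data $(v,a,\gamma)$, choose $j^*=-\gamma_{\lambda(v)}$. Set $\varphi(z_{j^*})=\varphi(y)+k$, and give all other private nodes the value $\varphi(y)$.

The first line of (4) equals $k$, and the second line is zero. Term $j$ of the third line is zero when $(a_{\lambda(v)},\gamma_{\lambda(v)}+j)$ is regular, and is at most $1$ otherwise. By (T1), the average of $\Gamma$ is at most $k+1$.

We have $I(\varphi_v)=1+2+\dots+N/2=N-1$, so the second term of (3) is at most $H/2$. We have $\Delta_d=0$ on satisfied darts and $\Delta_d\le N$ on all darts, so the third term is at most $CH\eta N/2\le H/2$. Lemma 5 completes the proof. ∎

### 3.5 Soundness

**Lemma 8.** If the game has value at most $\eta$, then $\mathrm{OPT}\ge(2k-10)H$.

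*Proof.* It suffices to consider a canonical $X$ with $\operatorname{Reg}(X)\le2kH$. By Lemma 5, choose $\varphi$ with $D_X(\varphi)=\operatorname{Reg}(X)$. Equation (3) gives $\mathbb E_vI(\varphi_v)\le4kN$ and $\mathbb E_d\Delta_d\le4k/C$. By Markov's inequality,
$$\Pr_v[I(\varphi_v)>K]\le1/k,\qquad\Pr_d[\Delta_d>\tau/4]\le1/k.\tag{5}$$
Call $v$ *flat* if $\varphi_v$ is $(1/k)$-flat.

*Step 1: a random vertex is non-flat with probability less than $4/k$.* Suppose otherwise. By (5), at least a $1/k$ fraction of the darts $d=(v,w)$ satisfy all of
$$v\text{ is non-flat},\qquad I(\varphi_v)\le K,\qquad I(\varphi_w)\le K,\qquad\Delta_d\le\tau/4.$$
For such a dart, Lemma 6 gives a bit $(r,i)$ with $I_{(r,i)}(\varphi_v)\ge\tau$. By the triangle inequality,
$$I_{(\sigma(r),i)}(\varphi_w)\ge\tau-2\Delta_d\ge\tau/2.$$

Give every vertex $v$ the list of labels $r$ such that $I_{(r,i)}(\varphi_v)\ge\tau/2$ for some $i$. Both ends of each dart above have lists of size at most $2K/\tau$, and these lists contain a satisfying pair. Choose labels independently and uniformly from the nonempty lists. In expectation this satisfies at least a fraction $\frac1k(\frac{\tau}{2K})^2>\eta$ of the darts, a contradiction.

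*Step 2: gadgets at flat vertices contribute almost $2k$.* Fix a gadget and any $j'\ne j^*$. The first line of (4) is at least $k+\varphi(y)-\varphi(t)$. The bracket for $j'$ in the second line is at least $\varphi(t)-\varphi(y)$. For each other $j$, combine the first term of its bracket with its term in the third line. This gives
$$\Gamma\ge k+\sum_{j\notin\{j^*,j'\}}\big(\varphi(y_j)-\varphi(y)+1\big)^+.$$
In particular, $\Gamma\ge k$. Let $G$ be the number of $j\in\mathbb Z_k$ with $\varphi(y_j)\ge\varphi(y)-2/k$. Whatever $j^*$ is,
$$\Gamma\ge k+(1-2/k)(G-2).$$

Now take a random gadget at a flat vertex $v$. By (T2), each of $y$ and $y_j$ is uniform among the nodes $(v,a)$. By flatness and a union bound, each $j$ is counted in $G$ with probability at least $1-2/k$. Hence $\mathbb EG\ge k-2$, and
$$\mathbb E\,\Gamma\ge k+(1-2/k)(k-4)\ge2k-6.$$
By Step 1, less than a $4/k$ fraction of all gadgets lie at non-flat vertices, and those still have $\Gamma\ge k$. So the overall average of $\Gamma$ is at least $2k-10$, and (3) proves the lemma. ∎

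The ratio $(2k-10)/(k+2)$ tends to $2$. Lemmas 4, 7 and 8 therefore prove Theorem 2. ∎

## 4. Proof of Theorem 3

The feasible sets are now the simple $s$–$t$ paths, where $s\ne t$ and $0\le l\le u$. The algorithm guesses an approximation to the distances in the worst scenario of an optimal path. It then splits the problem at two distance thresholds and recurses.

### 4.1 Preliminaries

We may assume the graph is directed. Replace an undirected edge $vw$ by an arc $x\to y$ on two new vertices, with the same interval. Add arcs of fixed length zero from $v$ and $w$ to $x$, and from $y$ to $v$ and $w$. This preserves simple paths and their lengths.

Let $R_0\le2\,\mathrm{OPT}$ be the regret of a midpoint path. If $R_0=0$, we are done. Otherwise, round all endpoints down to multiples of $\varepsilon R_0/n$. By (1), every regret changes by at most $\varepsilon R_0$. After rescaling, and at the cost of a constant factor in $\varepsilon$, we may assume that the endpoints are integers and
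$$\mathrm{OPT}\le\Lambda:=\lceil n/\varepsilon\rceil+n.$$

For lengths $c\ge0$ and a function $f:V\to\mathbb R$, define
$$f^c(w)=\min_v\big(f(v)+\operatorname{dist}_c(v,w)\big),\qquad\operatorname{viol}(f,c)=\max_{v,w}\big(f(w)-f(v)-\operatorname{dist}_c(v,w)\big).$$
Write $\operatorname{osc}f=\max f-\min f$. The following facts are immediate from the definitions.

- **(F1)** $\nabla f^c\le c$. If $\nabla f\le c$, then $f^c=f$ and $\operatorname{viol}(f,c)=0$.
- **(F2)** $0\le f-f^c\le\operatorname{viol}(f,c)$, and $\operatorname{viol}(f,c)$ is nonincreasing in $c$.
- **(F3)** $\operatorname{viol}(f,c)\le\operatorname{viol}(g,c)+\operatorname{osc}(f-g)$, and $\|f^c-g^c\|_\infty\le\|f-g\|_\infty$.

### 4.2 Perturbed distances have short descriptions

**Lemma 9.** Given integer lengths $c^0\ge0$, an integer function $f$, and integers $\Delta\ge0$ and $q\ge1$, one can list $(n+\Delta)^{O(q)}$ integer functions, in polynomial time each, with the following property. For all integer lengths $c\ge0$ with $\|c-c^0\|_1\le\Delta$, some listed $g$ satisfies $\|g-f^c\|_\infty\le2\Delta/q$.

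*Proof.* Add a root $o$, with an arc $o\to v$ of length $f(v)$ under both $c$ and $c^0$ for every $v$. Then $\pi=f^c$ is the $c$-distance from $o$, with $\pi(o)=0$.

Put $\delta=\lfloor\Delta/q\rfloor$. The *mass* of a path is the sum of $|c_e-c_e^0|$ over its arcs. Since $\delta+1>\Delta/q$, any family of arc-disjoint paths, each of mass greater than $\delta$, has fewer than $q$ members.

*Landmarks.* Fix a shortest-path tree for $c$ rooted at $o$, and process its vertices from the leaves up. Mark $v\ne o$ if the tree arc into $v$, followed by some downward path from $v$ through unmarked vertices, has mass greater than $\delta$. The downward path may be empty. Finally, mark $o$.

On the path that caused $v$ to be marked, the head of every arc has $v$ as its nearest marked ancestor, where a vertex counts as its own ancestor. So these paths are arc-disjoint, and at most $q$ vertices are marked. By the marking rule, the tree path to any vertex from its nearest marked ancestor has mass at most $\delta$.

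*Pinning.* We maintain a set $Z$ of *pinned* vertices with values $\rho(z)\in[\pi(z)-\delta,\pi(z)]$. Initially, $Z$ is the marked set and $\rho=\pi$ on it.

Given $Z$, delete all arcs entering $Z$. In the remaining graph, put
$$g(v)=\min_{z\in Z}\big(\rho(z)+\operatorname{dist}_{c^0}(z,v)\big).$$
Compute a corresponding shortest-path forest, rooted at $Z$, by a fixed deterministic rule.

We always have $g\le\pi+\delta$. Indeed, in the tree for $c$, the path to $v$ from its nearest pinned ancestor survives the deletion and has mass at most $\delta$.

If $\pi-g\le2\delta$ everywhere, stop. Otherwise, take a forest path from $Z$ to a vertex with $\pi-g>2\delta$. Let $v$ be the first such vertex on the path. Let $w$ be the last vertex before $v$ with $\pi-g\le\delta$; it exists because the path starts in $Z$.

Pin $v$ at the value $\pi(v)$, and pin each vertex $z$ strictly between $w$ and $v$ at $g(z)+\delta$. These values satisfy the invariant. The subpath from $w$ to $v$ has mass at least
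$$(\pi(v)-\pi(w))-(g(v)-g(w))>\delta.$$
Now recompute $g$ and repeat.

The heads of the arcs on each subpath are newly pinned. So subpaths from different rounds are arc-disjoint, and there are fewer than $q$ rounds. At the end, $\|g-\pi\|_\infty\le2\delta$.

*Enumeration.* The final $g$ is determined by the marked vertices, their $\pi$-values, and one triple $(w,v,\pi(v))$ per round. Each $\pi(v)$ is an integer within $\Delta$ of the known number $f^{c^0}(v)$. Enumerate all such descriptions, discarding those that cannot be executed. ∎

### 4.3 The algorithm

A *subproblem* is a triple $(l,f,b)$. It consists of integer lower lengths $0\le l\le u$, an integer function $f$, and an integer supply vector $b$ of sum zero. Put $|b|=\frac12\|b\|_1$.

For a multiset $x$ of arcs, let $c^x$ equal $u$ on the support of $x$ and $l$ elsewhere. Define
$$\operatorname{val}(x)=u(x)+\operatorname{viol}(f,c^x),$$
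where $u(x)$ counts multiplicities. The *slack* of a set $X$ of arcs is
$$S(X)=\sum_{e\in X}(u_e-\nabla\pi(e)),\qquad\text{where }\pi=f^{c^X}.$$
Every summand is nonnegative by (F1).

Fix the parameters
$$D=\lceil\log_2n\rceil,\qquad p=\lceil4D/\varepsilon\rceil,\qquad\kappa=1+Dp,\qquad q=8\kappa p.$$

**Procedure** $\mathrm{Solve}(h,l,f,b)$. If $h=0$, return the empty set when $b=0$, and fail otherwise. If $h\ge1$:

1. Compute a set $A$ of arcs with $\partial A=b$ and minimum midpoint cost. Fail if there is none.
2. Enumerate all choices of:
   - an integer $S\in[0,2\Lambda]$;
   - a function $g$ from Lemma 9, applied to $c^A$, $f$, $\Delta=2S$ and parameter $4q$;
   - integers $\theta_1\le\theta_2$, each within $2S$ of some value of $g$;
   - a set $B$ of at most $2\kappa$ arcs;
   - supply vectors $b_1,b_2$ with $|b_1|,|b_2|\le\kappa$.
3. For each choice, let $l'$ equal $u$ on $B$ and $l$ elsewhere. Put $f_1=\min(g,\theta_1)$ and $f_2=\max(g,\theta_2)$. Compute $x_i=\mathrm{Solve}(h-1,l',f_i,b_i)$ for $i=1,2$. Also compute a multiset $x_0$ of minimum $u$-cost with $\partial x_0=b-b_1-b_2-\partial B$.
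4. Whenever all three exist, form the candidate $x=x_0+x_1+x_2+B$. Return a candidate of least value, or fail if there is none.

Every returned $x$ satisfies $\partial x=b$. Each call enumerates $(n/\varepsilon)^{O(q)}$ choices, and $q=O(\varepsilon^{-2}\log^3n)$. With recursion depth $D$, this gives the running time in Theorem 3.

**Lemma 10.** Let $0\le h\le D$. Suppose that $X\subseteq E$ satisfies
$$\partial X=b,\qquad|X|<2^h,\qquad|b|\le1+(D-h)p,\qquad S(X)\le(1+1/p)^{D-h}\Lambda.$$
Then $\mathrm{Solve}(h,l,f,b)$ returns an $x$ with $\operatorname{val}(x)\le\operatorname{val}(X)+\frac{4h}pS(X)$.

*Proof.* We use induction on $h$. For $h=0$, the set $X$ is empty and the claim holds. Let $h\ge1$, and put $S=S(X)$, $\pi=f^{c^X}$ and $\zeta=S/q$. Note that $S\le e^{1/4}\Lambda\le2\Lambda$. We exhibit a good choice in step 2.

*The function $g$.* By (F1) and (2), $c^X(A)\ge\sum_A\nabla\pi=\sum_X\nabla\pi=u(X)-S$. With $\bar c=(l+u)/2$, this gives
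$$S\ge u(X\setminus A)-l(A\setminus X)=\bar c(X)-\bar c(A)+\tfrac12\|c^X-c^A\|_1.$$
Since $\bar c(A)\le\bar c(X)$, we get $\|c^X-c^A\|_1\le2S$. So some listed $g$ has $\|g-\pi\|_\infty\le\zeta$.

*The thresholds.* Choose a value $\theta$ of $\pi$ such that at most $|X|/2$ arcs of $X$ have tail value below $\theta$, and at most $|X|/2$ have tail value above it. Since $u\ge0$, the total decrease of $\pi$ along $X$ satisfies
$$\sum_{e\in X}(-\nabla\pi(e))^+\le S.$$
Put $r=\lfloor S/p\rfloor$, so that $S/(r+1)<p$. Averaging over $r+1$ thresholds on each side gives integers $\theta_1\in[\theta-r,\theta]$ and $\theta_2\in[\theta,\theta+r]$ such that:

- at most $p$ arcs of $X$ enter $V_1=\{v:\pi(v)<\theta_1\}$;
- at most $p$ arcs of $X$ leave $V_2=\{v:\pi(v)>\theta_2\}$.

Both thresholds are within $r+\zeta\le2S$ of a value of $g$.

Let $B$ consist of the arcs of $X$ that leave $V_1$ or enter $V_2$. Flow conservation gives $|B|\le2(|b|+p)\le2\kappa$.

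Let $X_i$ consist of the arcs of $X$ with both ends in $V_i$, and put $b_i=\partial X_i$. Then $|X_i|\le|X|/2<2^{h-1}$. The positive part of $b_1$ comes only from that of $b$ and from arcs entering $V_1$. The negative part of $b_2$ comes only from that of $b$ and from arcs leaving $V_2$. Hence $|b_i|\le|b|+p\le\kappa$.

All these choices are therefore enumerated. The set $X_0=X\setminus(X_1\cup X_2\cup B)$ shows that $x_0$ exists and that $u(x_0)\le u(X_0)$.

*The recursive calls.* Put $\pi_1=\min(\pi,\theta_1)$ and $\pi_2=\max(\pi,\theta_2)$, so that $\|f_i-\pi_i\|_\infty\le\zeta$. Let $c_i$ equal $u$ on $X_i\cup B$ and $l$ elsewhere. This is the scenario of $X_i$ in the $i$-th child subproblem.

We claim that $\nabla\pi_i\le c_i$. If $\nabla\pi_1(e)>0$, the tail of $e$ lies in $V_1$. Every arc of $X$ with tail in $V_1$ belongs to $X_1\cup B$, so
$$\nabla\pi_1(e)\le\nabla\pi(e)\le c^X(e)=c_1(e).$$
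The argument for $\pi_2$ is the same, using heads in $V_2$. By (F1) and (F3),
$$\operatorname{viol}(f_i,c_i)\le2\zeta,\qquad\|f_i^{c_i}-\pi_i\|_\infty\le\zeta.$$

Let $S_i\ge0$ be the slack of $X_i$ in the $i$-th child. Since $\pi_i=\pi$ on $V_i$, equation (2) gives
$$S_i\le\sum_{e\in X_i}(u_e-\nabla\pi(e))+2\kappa\zeta.$$
Therefore
$$S_1+S_2\le S+4\kappa\zeta\le(1+1/p)S.\tag{6}$$
So the induction hypothesis applies to both children. Let $x$ be the resulting candidate, and put $c=c^x$. These lengths dominate the scenario of $x_i$ in the $i$-th child. By (F2),
$$u(x_i)+\operatorname{viol}(f_i,c)\le u(X_i)+2\zeta+\frac{4(h-1)}pS_i.\tag{7}$$

*Combining the solutions.* Put $\psi=\pi_1+\pi_2$ and $\nu_i=\operatorname{viol}(\pi_i,c)\ge0$. We show that $\operatorname{viol}(\psi,c)\le\nu_1+\nu_2$. Let $Q$ be any path from $v$ to $w$.

- If $w\in V_1$, then $\pi_2(w)\le\pi_2(v)$, so $\psi(w)-\psi(v)\le c(Q)+\nu_1$.
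- If $v\notin V_1$, then $\pi_1(w)\le\pi_1(v)$, so $\psi(w)-\psi(v)\le c(Q)+\nu_2$.
- Otherwise, $Q$ contains an arc $e$ leaving $V_1$. Either $e\notin X$ or $e\in B$, so $\nabla\psi(e)\le\nabla\pi(e)\le c^X(e)\le c(e)$. Apply the first case to the part of $Q$ before $e$, and the second case to the part after $e$.

This proves the bound on $\operatorname{viol}(\psi,c)$.

Up to an additive constant, $\pi-\psi$ is $\pi$ truncated to $[\theta_1,\theta_2]$. So $\operatorname{osc}(\pi-\psi)\le2S/p$. By (F2), $\operatorname{osc}(f-\pi)\le\operatorname{viol}(f,c^X)$. Repeated use of (F3) now gives
$$\operatorname{viol}(f,c)\le\operatorname{viol}(f,c^X)+\frac{2S}p+\sum_{i=1}^2\big(\operatorname{viol}(f_i,c)+2\zeta\big).$$
Add $u(x)$ to both sides and apply (6) and (7):
$$\operatorname{val}(x)\le\operatorname{val}(X)+8\zeta+\frac{2S}p+\frac{4(h-1)}p\Big(1+\frac1p\Big)S\le\operatorname{val}(X)+\frac{4h}pS.$$
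The last step uses $8\zeta\le S/p$ and $4(h-1)/p\le1$. ∎

### 4.4 Completing the proof

Let $W=u(E)$. Set $f(s)=-W$, $f(t)=W$, and $f=0$ elsewhere. Let $b$ be $1$ at $s$, $-1$ at $t$, and $0$ elsewhere. Every $s$–$t$ distance is at most $W$, so
$$\operatorname{val}(x)=2W+u(x)-\operatorname{dist}_{c^x}(s,t).$$
For an optimal path $X$, the function $\pi=f^{c^X}$ satisfies $\pi(t)-\pi(s)=\operatorname{dist}_{c^X}(s,t)$. Hence $S(X)=\mathrm{OPT}\le\Lambda$. Lemma 10 with $h=D$ gives a multiset $x$ with $\partial x=b$ and
$$u(x)-\operatorname{dist}_{c^x}(s,t)\le(1+\varepsilon)\,\mathrm{OPT}.$$

The support of $x$ contains a simple $s$–$t$ path $P$. Since $l\ge0$, passing from $c^x$ to $c^P$ lowers the $s$–$t$ distance by at most $u(x)-u(P)$. Therefore
$$\operatorname{Reg}(P)=u(P)-\operatorname{dist}_{c^P}(s,t)\le u(x)-\operatorname{dist}_{c^x}(s,t)\le(1+\varepsilon)\,\mathrm{OPT}.\qquad∎$$

## 5. What remains open

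Theorem 3 uses quasi-polynomial time. I do not know whether shortest path admits a PTAS, or even a polynomial-time constant ratio below 2. The results here also do not determine the approximability of the spanning tree or minimum $s$–$t$ cut versions.
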